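\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\1{\mathbf{1}}
\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cP{\mathscr{P}}
\def\cBG{\mathscr{BG}}
\def\gB{\mathfrak{B}}
\def\RR{{\mathbb R}}
\def\Lin{\mathsf{Lin}}
\def\cone{\mathrm{cone}}

\begin{document}
\title{On the faces of the set of balanced games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garcia-Segador, Grabisch and Miranda determined the lineality space, the
extremal rays and the facets of the cone of TU-games with a nonempty core. We
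obtain all three from one observation, proved in a few lines: the proper faces
of the cone correspond, with inclusions reversed, to the balanced collections of
proper coalitions. The largest collection gives the lineality space, the next
largest ones give the extremal rays, and the minimal ones give the facets. The
Bondareva--Shapley theorem is not used. Short derivations follow for games with
a fixed value of the grand coalition, for the vertices and facets of the polytope
of nonnegative balanced games, and for games whose core is a singleton. We also
show that this polytope is not combinatorial for five or more players, contrary
to an earlier claim, although its graph is Hamilton-connected.
\end{abstract}

{\bf MSC subject classification:} Primary 91A12, Secondary 52B05

\section{Introduction}
A TU-game on a set $N$ of $n$ players specifies a worth $v(S)$ for each coalition
$S$. Its core consists of the ways of dividing $v(N)$ that give every coalition
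at least its worth, and the game is {\it balanced} if such a division exists.
Bondareva \cite{bon63} and Shapley \cite{sha67} characterized balanced games by
finitely many linear inequalities, indexed by the minimal balanced collections.
These games therefore form a polyhedral cone $\cBG(n)$.

The main result of Garcia-Segador, Grabisch and Miranda \cite{ggm25} is the
description of this cone by its lineality space, extremal rays and facets
(Theorems 2--4 there; we follow the numbering of the arXiv version). It is the
basis of their later work with Laplace Mermoud on the closest balanced game
\cite{gglm26}. The proof starts from the Bondareva--Shapley inequalities. The
lineality space is computed with a lemma on complementary collections, two
families of rays are shown to be extremal by different arguments, Farkas' lemma
is invoked to exclude further rays, and $2^n-2$ independent rays are exhibited on
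each facet.

Our purpose is to replace these arguments by a single one. We evaluate a linear
form on the generators of $\cBG(n)$ and read off all the faces at once
(Lemma~\ref{lem:faces}). After that, the only thing to verify is that the
collection of all proper coalitions stays balanced when one member is deleted.
There is no linear system to solve and no rank to compute, and no property of
minimal balanced collections is needed beyond their definition. The complete
proof is Section~\ref{sec:bg}.

\medskip

Several ingredients are known. The closest earlier work is that of Abe
\cite{abe19} and of Abe and Nakada \cite{abna23}, who decompose balanced games
into nonnegative combinations of elementary games. Our Lemma~\ref{lem:gen} is
their decomposition, which we reprove in two lines. It supplies generators, but
does not by itself tell which of them are extremal or which lie on a common face.
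The irredundancy of the balancedness inequalities goes back to Shapley
\cite{sha67}. Kroupa and Studen\'y \cite{krst19} discuss the facets and the
lineality space by way of the dual cone. Lemma~\ref{lem:faces} is an instance of
Gale duality \cite[Lecture 6]{zie95}, though we use nothing from that theory. Our
contribution is to derive the whole description from this one lemma.

The paper proceeds as follows. Section~\ref{sec:bc} fixes the notation and
Section~\ref{sec:bg} proves the main result. The remaining sections are not
needed for it. They treat games with $v(N)$ fixed (Section~\ref{sec:bga}),
nonnegative games (Section~\ref{sec:bg+}) and one-point cores
(Section~\ref{sec:pc}). Section~\ref{sec:con} concludes.

\section{Basic concepts}\label{sec:bc}
Let $N=\{1,\ldots,n\}$ with $n\geqslant 2$, and let
$\cP=2^N\setminus\{\varnothing,N\}$ be the collection of {\it proper} coalitions.
A {\it game} is a map $v:2^N\to\RR$ with $v(\varnothing)=0$. The space $\cG(n)$
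of games has as a basis the {\it Dirac games} $\delta_S$, $S\neq\varnothing$,
where $\delta_S$ is $1$ at $S$ and $0$ elsewhere. Put
$w_i=\sum_{S\ni i}\delta_S$. We identify $x\in\RR^N$ with the {\it additive game}
$\sum_ix_iw_i$, so that $x(S)=\sum_{i\in S}x_i$. The additive games form a
subspace $\cA$ with basis $w_1,\ldots,w_n$. The {\it core} of $v$ is
\[
C(v)=\{x\in\RR^N : x(N)=v(N),\ x(S)\geqslant v(S)\text{ for all }S\in\cP\},
\]
and the sets under study are
\begin{align*}
\cBG(n)&=\{v\in\cG(n): C(v)\neq\varnothing\},\\
\cBG_\alpha(n)&=\{v\in\cBG(n): v(N)=\alpha\}\qquad(\alpha\in\RR),\\
\cBG_+(n)&=\{v\in\cBG(n): v(N)=1,\ v\geqslant 0\}.
\end{align*}

A collection $\cB\subseteq\cP$ is {\it balanced} if there are {\it balancing
weights} $\lambda_S>0$, $S\in\cB$, such that $\sum_{S\in\cB,\,S\ni i}\lambda_S=1$
for every player $i$. We write $\gB^*(n)$ for the set of inclusion-minimal
balanced collections. Since we work inside $\cP$, the collection $\{N\}$ is
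excluded, as in \cite{ggm25}.

We use only textbook facts on polyhedra \cite[Chapters 7 and 8]{sch86}. A
finitely generated cone $K$ is polyhedral. Its {\it faces} are the sets
$K\cap\{f=0\}$, where $f$ is a linear form nonnegative on $K$, and its facets are
its maximal proper faces. A full-dimensional polyhedron has, up to positive
factors, a unique irredundant system of inequalities, with one inequality per
facet. The extremal rays of a pointed cone are its one-dimensional faces, and any
generating set has a nonzero vector on each of them.

The {\it lineality space} $\Lin(K)=K\cap(-K)$ lies in every face. If $L$ is a
subspace of $\Lin(K)$ and $H$ is a supplement of $L$, then $K=L\oplus(K\cap H)$,
and $F\mapsto F\cap H$ is a bijection from the faces of $K$ to those of
$K\cap H$. For $L=\Lin(K)$, the cone $K\cap H$ is pointed. Following
\cite{ggm25}, the {\it extremal rays} of a non-pointed cone $K$ are the vectors
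of a basis of $\Lin(K)$, their opposites, and the extremal rays of $K\cap H$ for
a specified supplement $H$ of $\Lin(K)$.

\section{The polyhedron $\cBG(n)$}\label{sec:bg}
We begin with the generators of the cone and then find its faces.

\begin{lemma}[cf.\ \cite{abe19,abna23}]\label{lem:gen}
$\cBG(n)=\cA+\cone\{-\delta_S: S\in\cP\}$.
\end{lemma}
\begin{proof}
By definition, $x\in C(v)$ means that $x-v$ is zero at $N$ and nonnegative on
$\cP$, that is,
\begin{equation}\label{eq:dec}
v=x-\sum_{S\in\cP}a_S\delta_S\quad\text{with all }a_S\geqslant 0.
\end{equation}
Such an $x$ exists exactly when $v$ lies in the stated cone.
\end{proof}

\begin{lemma}\label{lem:faces}
The proper faces of $\cBG(n)$ are exactly the sets
\[
\cF(\cB)=\cA+\cone\{-\delta_S: S\in\cP\setminus\cB\},\qquad
\cB\subseteq\cP\text{ balanced}.
\]
For any balancing weights $\lambda$ of $\cB$, the face $\cF(\cB)$ is defined by
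the valid inequality
\begin{equation}\label{eq:ineq}
\sum_{S\in\cB}\lambda_Sv(S)\leqslant v(N).
\end{equation}
Moreover, $-\delta_S\in\cF(\cB)$ iff $S\notin\cB$. Hence
$\cF(\cB)\subseteq\cF(\cB')$ iff $\cB\supseteq\cB'$.
\end{lemma}
\begin{proof}
Write an arbitrary linear form as $f(v)=c\,v(N)-\sum_{S\in\cP}\lambda_Sv(S)$.
Then
\[
f(w_i)=c-\sum_{S\in\cP,\,S\ni i}\lambda_S,\qquad f(-\delta_S)=\lambda_S.
\]
By Lemma~\ref{lem:gen}, $f$ is nonnegative on $\cBG(n)$ iff the first numbers all
vanish and the second are all nonnegative. For $f\neq0$ this forces $c>0$, so we
may take $c=1$. The condition then says precisely that $\cB=\{S:\lambda_S>0\}$
is balanced with weights $\lambda$, the other coefficients being zero. For $v$ as
in (\ref{eq:dec}) we get $f(v)=\sum_{S\in\cB}\lambda_Sa_S$, which vanishes iff
$a_S=0$ for all $S\in\cB$. So $f$ defines the face $\cF(\cB)$, and this face
omits $-\delta_S$ exactly when $S\in\cB$. In particular it is proper.
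\end{proof}

\subsection{Structure of $\cBG(n)$}
\begin{theorem}\label{th:lin}
$\cBG(n)$ is a polyhedral cone of dimension $2^n-1$. It is not pointed: its
lineality space is $\cA$, with basis $w_1,\ldots,w_n$.
\end{theorem}
\begin{proof}
The cone is finitely generated by Lemma~\ref{lem:gen}, and $w_1$ together with
the $-\delta_S$, $S\in\cP$, spans $\cG(n)$. The collection $\cP$ is balanced with
equal weights, so the subspace $\cA=\cF(\cP)$ is a face. It is therefore the
lineality space.
\end{proof}

\subsection{Extremal rays of $\cBG(n)$}
As in \cite{ggm25}, we take as supplement of $\cA$ the space $H$ of games
vanishing on singletons, and put $\cBG^0(n)=\cBG(n)\cap H$.

\begin{theorem}\label{th:rays}
The extremal rays of $\cBG(n)$ are $\pm w_1,\ldots,\pm w_n$ together with the
extremal rays of $\cBG^0(n)$, which are
\[
r_S=-\delta_S\quad(S\in\cP,\ |S|>1),\qquad
r_i=\sum_{S\ni i,\,|S|>1}\delta_S\quad(i\in N).
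\]
For $n\geqslant3$ these $2^n+2n-2$ rays are distinct.
\end{theorem}
\begin{proof}
The projection $\pi(v)=v-\sum_iv(\{i\})w_i$ onto $H$ along $\cA$ sends
$-\delta_S$ to $r_S$ for $|S|>1$, and $-\delta_{\{i\}}$ to
$w_i-\delta_{\{i\}}=r_i$. By Lemma~\ref{lem:gen} these games generate
$\cBG^0(n)$, so there is no other extremal ray. For $n=2$ the only generator is
$r_1=r_2=\delta_N$, and we are done.

Let $n\geqslant3$ and $S\in\cP$. We check that $\cP\setminus\{S\}$ is balanced.
Give weight $1$ to every member of $\cP$, so that all players have the same
total, and then delete $S$.
\begin{itemize}
\item If $|S|>1$, add $1$ to the weight of each singleton contained in $S$. This
  restores every total.
\item If $S=\{i\}$, pick $j\neq i$ and add $1$ to the weights of $\{i,j\}$ and
  $N\setminus\{j\}$, which lie in $\cP\setminus\{S\}$ because $n\geqslant3$.
  Every total now exceeds its initial value by $1$.
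\end{itemize}
Dividing by the common total gives balancing weights. By Lemma~\ref{lem:faces},
the sets $\cF(\cP\setminus\{S\})=\cA+\RR_+(-\delta_S)$, $S\in\cP$, are faces,
distinct from each other and from $\cA$. Their intersections with $H$, the
half-lines $\RR_+\pi(-\delta_S)$, are thus $2^n-2$ distinct extremal rays of
$\cBG^0(n)$.
\end{proof}

\begin{remark}
The total $2^n+2n-2$ is stated in \cite{ggm25} for all $n\geqslant2$. For $n=2$
it counts the ray $r_1=r_2$ twice.
\end{remark}

\subsection{Facets}
\begin{theorem}\label{th:facets}
The map $\cB\mapsto\cF(\cB)$ is a bijection from $\gB^*(n)$ to the set of facets
of $\cBG(n)$, and $\cF(\cB)$ is defined by inequality (\ref{eq:ineq}).
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:faces}, maximal proper faces correspond to minimal balanced
collections.
\end{proof}

Since a full-dimensional cone is described by its facet inequalities, the
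Bondareva--Shapley theorem follows: $v$ has a nonempty core iff (\ref{eq:ineq})
holds for all $\cB\in\gB^*(n)$. Thus $\cBG(n)$ is indeed the cone defined by
these inequalities in \cite{ggm25}. Since a facet determines its inequality, it
also follows that the weights of a minimal balanced collection are unique.

\section{The polyhedron $\cBG_\alpha(n)$}\label{sec:bga}
As observed in \cite{gglm26}, fixing $v(N)$ only removes one direction from the
lineality space. So the results transfer without new work, and we recover
\cite[Theorems 5--7]{ggm25}. The rays below refer to the supplement in which the
values at $\{1\},\ldots,\{n-1\}$ are zero.

\begin{theorem}\label{th:alpha}
For every $\alpha\in\RR$ we have $\cBG_\alpha(n)=\alpha w_n+\cC$, where
$\cC=\{v\in\cBG(n):v(N)=0\}$ is a polyhedral cone of dimension $2^n-2$.
\begin{enumerate}
\item The lineality space of $\cC$ has basis $w_i-w_n$, $i<n$. Its translate by
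  $\alpha w_n$ is the set of additive games with $v(N)=\alpha$.
\item The extremal rays are $\pm(w_i-w_n)$ and $w_i-w_n-\delta_{\{i\}}$ for
  $i<n$, and $-\delta_S$ for $S\in\cP$ with $|S|>1$ or $S=\{n\}$. For
  $n\geqslant3$ these $2^n+2n-4$ rays are distinct.
\item The inequalities (\ref{eq:ineq}) with $v(N)=\alpha$ put $\gB^*(n)$ in
  bijection with the facets of $\cBG_\alpha(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $w_n\in\cA$ and $w_n(N)=1$, we have $\cBG(n)=\RR w_n\oplus\cC$.
Theorems~\ref{th:lin} and~\ref{th:facets} then give everything except item 2. The
space $H'$ of games vanishing at $N,\{1\},\ldots,\{n-1\}$ is another supplement
of $\cA$, so projection along $\cA$ maps $\cBG^0(n)$ isomorphically onto
$\cBG(n)\cap H'=\cC\cap H'$. By Theorem~\ref{th:rays}, the extremal rays of this
cone are the projections of the $-\delta_S$, $S\in\cP$. The projection sends
$-\delta_{\{i\}}$ to $w_i-w_n-\delta_{\{i\}}$ for $i<n$ and fixes the others.
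\end{proof}

\section{The polytope $\cBG_+(n)$}\label{sec:bg+}
\subsection{Vertices}
For $\cD\subseteq\cP$ put $d_\cD=\delta_N+\sum_{S\in\cD}\delta_S$. The next
statement gathers \cite[Proposition 1, Theorems 8 and 9]{ggm25}. Its proof splits
a nonnegative balanced game into games with a veto player, an idea that goes back
to Spinetto \cite{spi74} and Derks \cite{der87}; see also \cite{cdt89}.

\begin{theorem}\label{th:vert}
$\cBG_+(n)$ is a polytope of dimension $2^n-2$. Its vertices are its 0-1-valued
members, and these are the games $d_\cD$ with $\cD=\varnothing$ or
$\bigcap\cD\neq\varnothing$.
\end{theorem}
\begin{proof}
The cube $Q_i=\{v: v(N)=1,\ 0\leqslant v\leqslant w_i\}$ is contained in
$\cBG_+(n)$, since the additive game $w_i$ is in the core of all its members.
Conversely, let $v\in\cBG_+(n)$ and $x\in C(v)$. Then $x\geqslant0$, $x(N)=1$,
and $v(S)=t(S)x(S)$ for some $t:2^N\to[0,1]$ with $t(N)=1$. Hence
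$v=\sum_ix_i\,(tw_i)$, where the pointwise product $tw_i$ lies in $Q_i$. So
$\cBG_+(n)$ is the convex hull of the cubes $Q_i$, and each of its vertices is a
vertex of some $Q_i$, that is, one of the listed games. On the other hand, all
games in $\cBG_+(n)$ take values in $[0,1]$, so every 0-1-valued one is a vertex.
The affinely independent vertices $\delta_N$ and $\delta_N+\delta_S$, $S\in\cP$,
give the dimension.
\end{proof}

\subsection{Adjacency of vertices}
A 0-1 polytope is {\it combinatorial} \cite{napu81} if any two nonadjacent
vertices have the same sum as some other pair of vertices. Theorem 12 of
\cite{ggm25} asserts that $\cBG_+(n)$ has this property and deduces that its
graph is Hamilton-connected. The first assertion fails for $n\geqslant5$. The two
vertices below are those of \cite[Example 4]{ggm25}, where they are taken to be
adjacent.

\begin{example}
Let $n\geqslant5$ and $\cE=\{13,14,15,234,235,245\}$, where $13$ stands for
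$\{1,3\}$, and so on. For $i\leqslant5$, let $\cE_i$ consist of the three members
of $\cE$ containing $i$. Each $d_{\cE_i}$ is a vertex. The collections
$\cE_1,\cE_2$ partition $\cE$, and each member of $\cE$ lies in exactly two of
$\cE_1,\cE_3,\cE_4,\cE_5$. Hence
\[
\tfrac12(d_{\cE_1}+d_{\cE_2})=\tfrac14(d_{\cE_1}+d_{\cE_3}+d_{\cE_4}+d_{\cE_5}),
\]
so $d_{\cE_1}$ and $d_{\cE_2}$ are not adjacent. Suppose that two vertices
satisfy $d_\cD+d_{\cD'}=d_{\cE_1}+d_{\cE_2}$. Then $\cD,\cD'$ partition $\cE$,
and each is contained in some $\cE_i$. By counting, each equals some $\cE_i$. The
only disjoint pair among the $\cE_i$ is $\cE_1,\cE_2$, so no other pair of
vertices has this sum.
\end{example}

The second assertion is true for all $n\geqslant2$. Naddef and Pulleyblank
\cite{napu84} proved that the graph of any 0-1 polytope is a hypercube if it is
bipartite, and is Hamilton-connected otherwise. The graph of $\cBG_+(n)$ is not
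bipartite: by Theorem~\ref{th:vert}, the face on which $v$ vanishes at all proper
coalitions other than $\{1\}$ and $\{2\}$ is a triangle.

\subsection{Facets}
\begin{theorem}[{\cite[Theorem 16]{ggm25}}]
$\cBG_+(n)$ has $2^n-2+|\gB^*(n)|$ facets. They are defined by
$v(S)\geqslant0$, $S\in\cP$, and by the inequalities (\ref{eq:ineq}),
$\cB\in\gB^*(n)$.
\end{theorem}
\begin{proof}
These inequalities describe $\cBG_+(n)$ in the hyperplane $v(N)=1$, where it is
full-dimensional, so it suffices to show that none is redundant. The game
$\delta_N-\delta_S$ violates only $v(S)\geqslant0$. Given $\cB\in\gB^*(n)$,
Theorem~\ref{th:alpha} provides a game $v$ with $v(N)=1$ that violates
(\ref{eq:ineq}) for $\cB$ and for no other member of $\gB^*(n)$. The additive
game $z(S)=|S|/n$ is positive on $\cP$ and makes all the inequalities
(\ref{eq:ineq}) tight. For small $\epsilon>0$, the game $z+\epsilon(v-z)$
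therefore violates only the inequality of $\cB$.
\end{proof}

\section{Games whose core is a singleton}\label{sec:pc}
Conditions for a one-point core in terms of minimal balanced collections appear
in \cite{der15} and \cite[Theorems 17 and 18]{ggm25}. Those of \cite{ggm25}
follow quickly from Lemma~\ref{lem:faces}. Put $\cF(\varnothing)=\cBG(n)$, and let
$\rho(\cB)$ be the rank of the characteristic vectors $\1^S$,
$S\in\cB\cup\{N\}$.

\begin{proposition}
Let $\cB$ be balanced or empty, and let $v\in\cF(\cB)$. Then
$\dim C(v)\leqslant n-\rho(\cB)$, with equality if $v$ is in the relative
interior of $\cF(\cB)$.
\end{proposition}
\begin{proof}
The proof of Lemma~\ref{lem:faces} shows that $a_S=0$ for $S\in\cB$ in every
decomposition (\ref{eq:dec}) of $v$. So $C(v)$ lies in the affine space defined
by $x(S)=v(S)$, $S\in\cB\cup\{N\}$, which has dimension $n-\rho(\cB)$. Linear maps
send relative interiors onto relative interiors \cite[Theorem 6.6]{roc70}. Hence
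a relative interior point $v$ of $\cF(\cB)$ has a decomposition with $a_S>0$ for
all $S\in\cP\setminus\cB$. Near the corresponding $x$, the core coincides with
that affine space.
\end{proof}

Thus all games of $\cF(\cB)$ have a one-point core if $\rho(\cB)=n$, and no game
in its relative interior has one otherwise. For a facet, $\rho(\cB)=|\cB|$,
because $\1^N$ is a positive combination of the $\1^S$, $S\in\cB$, and uniqueness
of the weights makes these vectors independent. For an intersection of facets,
$\cB$ is the union of the corresponding collections, by the last two assertions
of Lemma~\ref{lem:faces}.

\section{Concluding remarks}\label{sec:con}
The asymmetry between the rays $r_S$ and $r_i$ comes only from the choice of a
supplement. Modulo additive games, and for $n\geqslant3$, the cone has one
extremal ray $-\delta_S$ for each proper coalition $S$, and a proper subset of
these rays is the set of rays of a face exactly when the remaining coalitions
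form a balanced collection. This bears on the adjacency of extremal rays, left
open in \cite{ggm25}: the rays indexed by $S$ and $T$ are adjacent iff
$\cP\setminus\{S,T\}$ is balanced. We have not revisited the enumeration and
sampling of the vertices of $\cBG_+(n)$. In view of the example in
Section~\ref{sec:bg+}, the criteria for their adjacency need further study when
$n\geqslant5$.

\begin{thebibliography}{99}
\bibitem{abe19} T.~Abe. Decomposing a balanced game: a necessary and sufficient
condition for the nonemptiness of the core. {\it Economics Letters}, 176:9--13,
2019.

\bibitem{abna23} T.~Abe and S.~Nakada. Core stability of the Shapley value for
cooperative games. {\it Social Choice and Welfare}, 60:523--543, 2023.

\bibitem{bon63} O.~N. Bondareva. Some applications of linear programming methods
to the theory of cooperative games (in Russian). {\it Problemy Kibernetiki},
10:119--139, 1963.

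\bibitem{cdt89} I.~Curiel, J.~Derks and S.~Tijs. On balanced games and games with
committee control. {\it OR Spektrum}, 11:83--88, 1989.

\bibitem{der87} J.~J.~M. Derks. Decomposition of games with non-empty core into
veto-controlled simple games. {\it OR Spektrum}, 9:81--85, 1987.

\bibitem{der15} A.~M. Derya. A decomposition of transferable utility games:
structure of transferable utility games. {\it Turkish Journal of Mathematics},
39, 2015. doi:10.3906/mat-1404-56.

\bibitem{gglm26} P.~Garcia-Segador, M.~Grabisch, D.~Laplace Mermoud and
P.~Miranda. On the closest balanced game. arXiv:2601.15318, 2026.

\bibitem{ggm25} P.~Garcia-Segador, M.~Grabisch and P.~Miranda. On the set of
balanced games. {\it Mathematics of Operations Research}, 50(3):2047--2072, 2025.
arXiv:2501.14341.

\bibitem{krst19} T.~Kroupa and M.~Studen\'y. Facets of the cone of totally
balanced games. {\it Mathematical Methods of Operations Research}, 90:271--300,
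2019.

\bibitem{napu81} D.~Naddef and W.~R. Pulleyblank. Hamiltonicity and combinatorial
polyhedra. {\it Journal of Combinatorial Theory, Series B}, 31:297--312, 1981.

\bibitem{napu84} D.~Naddef and W.~R. Pulleyblank. Hamiltonicity in
(0-1)-polyhedra. {\it Journal of Combinatorial Theory, Series B}, 37:41--52, 1984.

\bibitem{roc70} R.~T. Rockafellar. {\it Convex Analysis}. Princeton University
Press, 1970.

\bibitem{sch86} A.~Schrijver. {\it Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{sha67} L.~S. Shapley. On balanced sets and cores. {\it Naval Research
Logistics Quarterly}, 14:453--460, 1967.

\bibitem{spi74} R.~Spinetto. The geometry of solution concepts for $N$-person
cooperative games. {\it Management Science}, 20:1292--1299, 1974.

\bibitem{zie95} G.~M. Ziegler. {\it Lectures on Polytopes}. Springer, 1995.
\end{thebibliography}
\end{document}
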